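\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gnd}{\mathcal{G}_{n,d}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{List edge colouring of random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the List Edge Colouring Conjecture holds asymptotically almost surely for the uniformly random $d$-regular graph $\Gnd$, for every sufficiently large fixed $d$. That is, the list chromatic index equals $d$ when $n$ is even and $d+1$ when $n$ is odd.

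The main case is even $n$, where no vertex has a spare colour. Lists which disagree at many vertices are treated by applying small subgraph conditioning and an eighth moment calculation to a matrix of signed counts. This requires the exact maximum of Cayley's first hyperdeterminant on the unit sphere. For the remaining lists we prove a precolouring extension theorem for 1-factorisations.
\end{abstract}

\section{Introduction}\label{s:intro}

A \emph{$k$-list assignment} $L$ of a graph $G$ gives each edge $e$ a set $L(e)$ of $k$ colours, and an \emph{$L$-colouring} is a proper edge colouring in which every edge receives a colour from its list. The \emph{list chromatic index} $\chi'_\ell(G)$ is the least $k$ such that every $k$-list assignment $L$ admits an $L$-colouring. Clearly $\chi'_\ell(G)$ is at least the chromatic index $\chi'(G)$. The List Edge Colouring Conjecture, which dates from the 1970s, asserts that equality always holds: see~\cite{alon-survey,BH}.

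Galvin~\cite{galvin} proved the conjecture for bipartite graphs. Among regular graphs it is also known for 1-factorable planar graphs~\cite{EG}, for complete graphs of odd order~\cite{HJ}, and for some complete graphs of even order (see~\cite{jafari} and its references). For general graphs of maximum degree $d$, Kahn~\cite{kahn} showed that $\chi'_\ell\le d+o(d)$. Molloy and Reed~\cite{MR} reduced the error term to $O(d^{1/2}\log^4 d)$, and Molloy~\cite{molloy} has announced the error term $d^{2/5}(\log d)^{O(1)}$.

Haxell, Krivelevich and Kronenberg~\cite{HKK} proposed studying the conjecture for random multigraphs. Our subject is the uniformly random $d$-regular graph $\Gnd$, with $d$ fixed and $n\to\infty$ through integers such that $dn$ is even. We write \emph{a.a.s.}\ for ``with probability tending to 1''. For $d\ge3$ and even $n$, it is known that a.a.s.\ $\chi'(\Gnd)=d$, by work of Janson~\cite{janson} and of Molloy, Robalewska, Robinson and Wormald~\cite{MRRW}. For large $d$ we know of no published bound on $\chi'_\ell(\Gnd)$ better than the general bounds above.

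\subsection{Connection to signed counts of 1-factorisations}

Let $G$ be $d$-regular and order the edges at each vertex. A proper $d$-edge-colouring induces a permutation at each vertex, and its \emph{sign} is the product of the signs of these permutations. Let $Z(G)$ be the sum of the signs of all proper $d$-edge-colourings. Up to sign, this is the signed count of Eulerian orientations of the line graph considered by Alon and Tarsi~\cite{AT}, and
\begin{equation}\label{eq:AT}
\text{if $Z(G)\neq0$ then $\chi'_\ell(G)=d$;}
\end{equation}
see~\cite{alon-survey,EG}. Two difficulties arise in applying (\ref{eq:AT}) to $\Gnd$. Firstly, the moments of $Z$ are sums with heavy cancellation, so they cannot be found by maximising an entropy function. Secondly, the low moments of $Z$ turn out to be those of a mixture of centred Gaussians, and finitely many such moments cannot exclude an atom at zero. Nor can we average over several coefficients of the graph polynomial: since $G$ is regular and the lists have size exactly $d$, only one coefficient is relevant.

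We deal with the second difficulty by making the polynomial depend on the lists. Call a vertex \emph{mixed} if the edges at that vertex do not all have the same list. Each pair of mixed vertices supplies a further signed count, which must vanish if there is no $L$-colouring. Dvo\v{r}\'ak~\cite{dvorak} also derived restrictions on uncolourable lists when the Alon--Tarsi criterion fails, using other coefficients of the usual graph polynomial.

\subsection{Main results}

\begin{theorem}\label{thm:main}
There exists $d_0$ such that for every fixed $d\ge d_0$, a.a.s.
\[
\chi'_\ell(\Gnd)=\chi'(\Gnd)=\begin{cases} d&\text{if $n$ is even,}\\ d+1&\text{if $n$ is odd.}\end{cases}
\]
\end{theorem}

The odd case will be deduced from the even case, which is the combination of the next two theorems. In both, the lists may depend on the graph.

\begin{theorem}\label{thm:few}
Let $d$ be fixed and sufficiently large, and let $n$ be even. Then a.a.s.\ $\Gnd$ has an $L$-colouring for every $d$-list assignment $L$ with at most $n^{5/6}$ mixed vertices.
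\end{theorem}

\begin{theorem}\label{thm:many}
Let $d$ be fixed and sufficiently large, and let $n$ be even. Then a.a.s.\ $\Gnd$ has an $L$-colouring for every $d$-list assignment $L$ with more than $n^{5/6}$ mixed vertices.
\end{theorem}

We do not compute $d_0$, and our proof does not cover $3\le d<d_0$. It also does not show that a.a.s.\ $Z(\Gnd)\ne0$ for even $n$, although we expect this to be true.

\subsection{Outline of the paper}

The signed counts are introduced in Section~\ref{s:poly}. Theorem~\ref{thm:few} is proved in Section~\ref{s:few}, by a deterministic argument which uses a theorem of Ferber and Jain~\cite{FJ}.

In Section~\ref{s:config} we recall the small subgraph conditioning method and express moments of signed counts as integrals over a sphere. These moments are evaluated in Section~\ref{s:moments}, where Theorems~\ref{thm:many} and~\ref{thm:main} are proved. The evaluation depends on knowing the global maxima of the integrand, which are determined in Section~\ref{s:max}.

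\section{Signed counts and mixed vertices}\label{s:poly}

Let $G$ be a $d$-regular multigraph, and let $e_{v,1},\dots,e_{v,d}$ be the edges at $v$, with loops listed twice. Given a tensor $\tau_v\in(\mathbb C^d)^{\otimes d}$ for each vertex $v$, define the \emph{contraction}
\[
Z(G;\tau)=\sum_{\phi:E(G)\to[d]}\ \prod_{v}\tau_v\big(\phi(e_{v,1}),\dots,\phi(e_{v,d})\big).
\]
Let $\eps$ be the tensor whose entry at $(i_1,\dots,i_d)$ is the sign of this sequence if it is a permutation, and zero otherwise. Taking every $\tau_v=\eps$ gives $Z(G)$.

Put $z=(1,\mathrm i,0,\dots,0)^T/\sqrt2$ and $\Pi=zz^*$. For a matrix $X$, write $X_j$ for $X$ acting on the $j$th tensor factor. For $a\in\R^d$ let
\[
\eps_a=\sum_{j=1}^d a_j\,\Pi_j\eps .
\]
Since $\tr\Pi=1$, we have $\eps_{(1,\dots,1)}=\eps$. For $v\ne w$, let $Z^a_{vw}$ be the contraction with $\eps_a$ at $v$ and $w$, and $\eps$ at every other vertex.

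\begin{lemma}\label{lem:certificate}
There is a finite set $\mathcal A\subset\R^d$ of unit vectors with coordinate sum zero such that the following holds. Let $L$ be a $d$-list assignment of a loopless $d$-regular multigraph $G$, and suppose that there is no $L$-colouring. Then
\begin{itemize}
\item[\emph{(i)}] $Z(G)=0$;
\item[\emph{(ii)}] each mixed vertex can be given a type in $\mathcal A$ so that $Z^a_{vw}=0$ whenever $v\neq w$ both have type $a$.
\end{itemize}
\end{lemma}

\begin{proof}
Identify the colours with distinct real numbers and take a variable $x_e$ for each edge. For each vertex $v$, let $P_v$ be a polynomial in the variables at $v$, with total degree at most $\binom d2$ and degree less than $d$ in each variable. Suppose that $P_v$ vanishes at every point of $\prod_eL(e)$ at which two variables at $v$ agree. Then $\prod_vP_v$ vanishes on $\prod_eL(e)$ and has degree at most $(d-1)|E(G)|$. By the Combinatorial Nullstellensatz~\cite{alon-CN}, its coefficient of $\prod_ex_e^{d-1}$ is zero.

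Let $\sigma_v$ be the tensor of coefficients of the part of $P_v$ of degree $\binom d2$, indexed by exponents in $\{0,\dots,d-1\}$. The coefficient above is obtained by contracting the $\sigma_v$ with indices $i$ and $d-1-i$ at the two ends of each edge. Choose a unitary matrix $S$ with columns $s_0,\dots,s_{d-1}$ such that $s_{d-1}=z$ and $s_{d-1-i}=\overline{s_i}$. Then $s_i^Ts_j$ equals 1 if $i+j=d-1$ and 0 otherwise. Hence the coefficient equals
\begin{equation}\label{eq:basis}
Z\big(G;(S^{\otimes d}\sigma_v)_v\big).
\end{equation}

At any vertex we may take the Vandermonde determinant $P_v=\det(x_{e_{v,j}}^{\,i})_{i,j}$. Then $\sigma_v=\eps$ and $S^{\otimes d}\sigma_v=(\det S)\eps$, which proves (i).

At a mixed vertex $v$ there is a second choice. Fix a colour $c$ which lies in some but not all of the lists at $v$. In the last row of the Vandermonde matrix, replace the $j$th entry by the polynomial in $x_{e_{v,j}}$ of degree less than $d$ which agrees on $L(e_{v,j})$ with the indicator function of $c$. Equal colours still give equal columns. Now $S^{\otimes d}\sigma_v=(\det S)\eps_a$, where
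\[
a_j=\prod_{c'\in L(e_{v,j})\setminus\{c\}}(c-c')^{-1}\ \text{ if }c\in L(e_{v,j}),\qquad a_j=0\ \text{ otherwise.}
\]
Take the colours to be $t,t^2,t^3,\dots$, divide $a$ by $\max_j|a_j|$, and let $t\to\infty$. The limit is a nonconstant vector $a(v)\in\{0,\pm1\}^d$. By continuity, the contraction vanishes whenever each mixed vertex $v$ carries $\eps$ or $\eps_{a(v)}$ and all other vertices carry $\eps$. By multilinearity this remains true if we subtract from $a(v)$ its mean and rescale it to a unit vector. This proves (ii).
\end{proof}

For any $d$-regular multigraph on $n$ vertices, the change of basis in (\ref{eq:basis}) shows that $(\det S)^nZ^a_{vw}$ is real. As $(\det S)^2=\pm1$, it follows that $Z^a_{vw}$ is real when $n$ is even.

\section{Few mixed vertices}\label{s:few}

In this section $n$ is even, $h$ is a large power of 2, $d'=2h+\lceil h^{3/4}\rceil$, and $d$ is large in terms of $h$. For a regular graph $G$, let $\lambda(G)$ be the largest modulus of a nontrivial adjacency eigenvalue. There is a constant $\delta=\delta(d)>0$ such that $G=\Gnd$ a.a.s.\ has the following properties.
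\begin{itemize}
\item[(P1)] $\lambda(G)\le3\sqrt d$, and $G$ has a spanning $d'$-regular subgraph $G'$ with $\lambda(G')\le3\sqrt{d'}$.
\item[(P2)] Every set of $s\le2\delta n$ vertices spans at most $1.01s$ edges.
\end{itemize}
Property (P1) follows from Friedman's theorem~\cite{friedman}, since $\Gnd$ is contiguous to the edge-disjoint union of $\mathcal G_{n,d'}$ and $\mathcal G_{n,d-d'}$~\cite[Corollary~4.17]{wormald}. For (P2), the expected number of violating sets of size $s$ is $O\big((en/s)^s(Cs/n)^{1.01s}\big)$ with $C=C(d)$, and these bounds sum to $o(1)$.

Fix a graph $G$ with these properties, with vertex set $V$ and $n$ large.

\subsection{Closed sets}

Call $W\subseteq V$ \emph{closed} if
\[
e(S)+e(S,W)\le1.1|S|\quad\text{for all $S\subseteq V\setminus W$ with $|S|\le\delta n$.}
\]
The empty set is closed. Every set $W_0$ of size $o(n)$ lies in a closed set of size at most $13|W_0|$. Indeed, add violating sets one at a time. Their union $S$ satisfies $1.1|S|<e(W_0\cup S)\le1.01(|W_0|+|S|)$ by (P2), so $|S|\le12|W_0|$ after every step. All closed sets below have size $o(n)$.

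A \emph{terminal} is a vertex outside $W$ with a neighbour in $W$.

\begin{lemma}\label{lem:closed}
Let $W$ be closed.
\begin{itemize}
\item[\emph{(i)}] A vertex $v\notin W$ has at most one neighbour in $W$ and at most one terminal neighbour. If $N$ is a matching in $G$, then at most three neighbours of $v$ outside $W$ are terminals or $N$-partners of terminals.
\item[\emph{(ii)}] Every nonempty $S\subseteq V\setminus W$ with $|S|\le\delta n$ contains a vertex of degree at most 1 in $G[W\cup S]$, or two adjacent vertices of degree 2 in $G[W\cup S]$.
\end{itemize}
\end{lemma}

\begin{proof}
Two neighbours in $W$ would make $\{v\}$ a violating set. Two terminal neighbours would give a violating set with three vertices and four edges. Two nonterminal neighbours whose partners are terminals other than $v$ would give one with five vertices and six edges. This proves (i).

Suppose that (ii) fails. Let each edge counted by $e(S)+e(S,W)$ give $0.6$ to an end in $S$ of degree 2, and $0.4$ to any other end in $S$. Each edge gives at most 1 and each vertex of $S$ receives at least $1.2$, a contradiction.
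\end{proof}

We will need to merge colours, so we work in a slightly more general setting. Let $R$ be a spanning $r$-regular subgraph of $G$. Suppose that each \emph{label} has a positive integer \emph{capacity}, and that the capacities sum to $r$. A partial labelling of $E(R)$ is \emph{feasible} if no label appears at any vertex more often than its capacity. Proper colourings are the case in which all capacities equal 1.

\begin{lemma}\label{lem:grow}
Let $r\ge7$ and let $W\subseteq W'$ be closed. Suppose that the edges of $R$ meeting $W$, together with a set $P$ of edges of $R$ inside $W'\setminus W$, are feasibly labelled. Assume that
\begin{itemize}
\item[\emph{(a)}] each vertex meets at most two edges of $P$, and these have the same label;
\item[\emph{(b)}] for each label of capacity at most 2, every vertex outside $W$ has at least six $R$-neighbours which meet no edge of $P$ with that label.
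\end{itemize}
Then the labelling extends feasibly to all edges of $R$ meeting $W'$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:closed}(ii) repeatedly and reverse the order. This arranges $W'\setminus W$ into a sequence of blocks, each a single vertex or an adjacent pair, so that every vertex has at most one neighbour in the union of $W$ and the earlier blocks. Also, every vertex outside $W'$ has at most one neighbour in $W'$. We label the edges at each block in turn.

When a block is reached, each of its vertices has at most three labelled edges. So if the block is an unlabelled edge of $R$, then the labels which are full at one of its ends have total capacity at most $6$, and we can label this edge.

Now let $u$ be a vertex of the block. It has at most four labelled edges, and we must match its unlabelled edges to its units of unused capacity. The other end of an unlabelled edge has no labelled edges except those of $P$. By (a), it forbids at most one label, and this label has capacity at most 2. By (b), each such label is allowed on at least two unlabelled edges at $u$. Hence Hall's condition holds.
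\end{proof}

\subsection{A bipartite expander}

We use the following theorem, together with the idea from the same paper of setting aside a bipartite expander.

\begin{theorem}[Ferber and Jain {\cite[Theorem~1.1]{FJ}}]\label{thm:FJ}
If $k$ and $n$ are sufficiently large and $n$ is even, then every $k$-regular graph $F$ on $n$ vertices with $\lambda(F)\le k^{0.9}$ has a 1-factorisation.
\end{theorem}

\begin{lemma}\label{lem:split}
Let $F$ and $N$ be graphs on $V$, where $F$ has maximum degree at most $3h$, and $N$ is bipartite with components of order at most 4. Then $N$ has a proper vertex 2-colouring in which every vertex $v$ has $\frac12\deg_F(v)\pm h^{2/3}$ neighbours in $F$ of each colour.
\end{lemma}

\begin{proof}
Colour the components independently at random. By Hoeffding's inequality, each vertex fails with probability at most $2\exp(-h^{1/3}/24)$. Each failure is independent of all but at most $36h^2$ others, so the Local Lemma applies.
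\end{proof}

Apply this with $F=G'$ and $N$ any partition of $V$ into pairs, obtaining a partition $(X,Y)$ with $|X|=|Y|$. By (P1), each part spans $(\frac18-O(d^{-1/2}))dn$ or more edges of $G$. Greedily choose a matching $J$ with $\lceil n^{0.9}\rceil$ edges inside each part, such that distinct edges of $J$ are at distance at least 3 in $G$. Let $f=h-1$ on $V(J)$ and $f=h$ elsewhere.

\begin{lemma}\label{lem:H}
The bipartite graph $G'[X,Y]$ has a spanning subgraph $H$ with degrees $f$. For all $A\subseteq X$ and $B\subseteq Y$,
\begin{equation}\label{eq:mixing}
e_H(A,B)=2h|A||B|/n+O(h^{3/4})\sqrt{|A||B|},
\end{equation}
with an absolute implicit constant.
\end{lemma}

\begin{proof}
Since $f(X)=f(Y)$, Ore's theorem~\cite{ore} says that $H$ exists if $e_{G'}(A,B)\ge f(A)+f(B)-f(X)$ for all $A\subseteq X$ and $B\subseteq Y$. By symmetry assume that $|A|\le|B|$, and put $B'=Y\setminus B$. The right hand side is at most $h|A|-(h-1)|B'|$. So we may assume that $|B'|\le2|A|$, and then $|B|\ge n/6$ and the right hand side is at most $2h|A||B|/n+2|A|$. The expander mixing lemma, applied to $A$ and $B'$, gives
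\begin{align*}
e_{G'}(A,B)&\ge(d'/2-h^{2/3})|A|-e_{G'}(A,B')\ge d'|A||B|/n-O(h^{2/3})|A|\\
&\ge2h|A||B|/n+\big(h^{3/4}/6-O(h^{2/3})\big)|A|,
\end{align*}
which suffices. The graph $G'[X,Y]-E(H)$ has maximum degree $O(h^{3/4})$, so (\ref{eq:mixing}) also follows from the expander mixing lemma.
\end{proof}

The graph $H\cup J$ is $h$-regular, and deleting its edges from $G$ increases $\lambda$ by at most $h$. By Theorem~\ref{thm:FJ}, there is a decomposition
\begin{equation}\label{eq:decomp}
G=H\cup J\cup N_1\cup\dots\cup N_{d-h}
\end{equation}
in which each $N_c$ is a perfect matching. By averaging, we may assume that $N_1$ has at least $n/9$ edges inside $X$, and hence also inside $Y$.

The next lemma uses the familiar fact that expansion gives short augmenting paths; see for example~\cite{LN}.

\begin{lemma}\label{lem:augment}
Let $W$ be closed and let $A,B\subseteq V\setminus W$ have equal size. Suppose that each vertex outside $W$ has $h/2\pm2h^{2/3}$ neighbours in $H$ in each of $A$ and $B$. Let $\Gamma$ be a bipartite graph on disjoint copies of $A$ and $B$, in which $a\in A$ and $b\in B$ are adjacent whenever $ab\in E(H)$. Suppose also that $\Gamma$ has matchings of size at least $n/200$ between $A\cap X$ and $B\cap X$, and between $A\cap Y$ and $B\cap Y$. Then any matching of $\Gamma$ which misses $k$ vertices can be made perfect by changing $O(k\log n)$ edges.
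\end{lemma}

\begin{proof}
Write $o_h(1)$ for terms which are arbitrarily small when $h$ is large. By double counting, each of $A\cap X$, $A\cap Y$, $B\cap X$, $B\cap Y$ has size $(\frac14+o_h(1))n$.

Let $S\subseteq A\cap X$. If $|S|\le n/100$ then $S$ has at least $2|S|$ neighbours in $B\cap Y$, by (\ref{eq:mixing}), since it sends at least $h|S|/3$ edges of $H$ there. If $|S|>n/100$ then (\ref{eq:mixing}) shows that all but $o_h(1)n$ vertices of $B\cap Y$ have a neighbour in $S$. The same holds with $X$ and $Y$ exchanged.

We claim that $|N_\Gamma(S)|\ge1.001|S|$ whenever $S\subseteq A$ and $|S|\le|A|/2$. This is clear if both $S\cap X$ and $S\cap Y$ have size at most $n/100$, so suppose that $|S\cap X|>n/100$. Then $S$ has at least $(\frac14-o_h(1))n$ neighbours in $Y$, which suffices if $|S|\le0.249n$. Otherwise $|S\cap Y|\ge0.001n$ or $|S\cap X|\ge0.248n$. In both cases $S$ has at least $0.002n$ neighbours in $X$, using the given matching inside $X$ in the second case. This proves the claim, which by symmetry also holds for subsets of $B$.

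Given a matching with unmatched vertices $a\in A$ and $b\in B$, let $A_i\subseteq A$ and $B_i\subseteq B$ be the sets reached from $a$ and $b$ by even alternating paths of length at most $2i$. Until an augmenting path is found, we have $|A_{i+1}|\ge|N_\Gamma(A_i)|$ and $|B_{i+1}|\ge|N_\Gamma(B_i)|$. After $O(\log n)$ such steps, $A_i$ and $N_\Gamma(B_i)$ each contain more than half of $A$, so they intersect. Thus there is always an augmenting path of length $O(\log n)$, and the lemma follows.
\end{proof}

\subsection{Extending a precolouring}

\begin{theorem}\label{thm:extend}
Let $U$ be a closed set of size $O(n^{5/6})$. Then every proper $d$-colouring of the edges meeting $U$ extends to a proper $d$-edge-colouring of $G$.
\end{theorem}

\begin{proof}
The proof has three steps.

\medskip\noindent\textbf{Step 1: completing $d-h$ colours.}
We complete the colours $c=d-h,\dots,1$ to perfect matchings, one at a time. Before colour $c$ is treated, let $R$ be the $(h+c)$-regular graph left after deleting the completed colours. We maintain a closed set $W\supseteq U$ of size at most $n^{5/6+o(1)}$ such that the coloured edges of $R$ are exactly those meeting $W$, and
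\[
R-W=(H\cup J\cup N_1\cup\dots\cup N_c)-W.
\]
Initially this holds with $W=U$, by (\ref{eq:decomp}).

Let $V_c\subseteq V\setminus W$ be the set of vertices which meet no edge of colour $c$. It has even size, and it contains every nonterminal outside $W$. Greedily choose $\lceil n/100\rceil$ edges of $N_1$ inside each of $X$ and $Y$, so that no edge of $N_c$ meets two of them. Apply Lemma~\ref{lem:split} with $F=H$ and with $N$ the union of $N_c$ and the chosen edges. Restrict the resulting partition to a partition $(A,B)$ of $V_c$.

The matching $N_c[V_c]$ joins $A$ to $B$. It misses $O(|W|)$ vertices of $V_c$, all of which are terminals or $N_c$-partners of terminals. Move some of these vertices between the parts so that $|A|=|B|$. By Lemma~\ref{lem:closed}(i), we may apply Lemma~\ref{lem:augment} to $\Gamma=R[A,B]$. This gives a perfect matching of $R[V_c]$ which differs from $N_c$ in $O(|W|\log n)$ edges. Give it colour $c$, and delete all edges of colour $c$ from $R$.

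Take a closed set $W'$ of size $O(|W|\log n)$ which contains $W$ and the ends of all the differing edges. Extend the colouring to the edges meeting $W'$ by Lemma~\ref{lem:grow}, with $P=\emptyset$. The required properties now hold for $c-1$ and $W'$.

\medskip\noindent\textbf{Step 2: balancing the remaining colours.}
Now $R$ is $h$-regular and $R-W=(H\cup J)-W$. Call a partial labelling of $R$ \emph{balanced} if each label appears on equally many edges inside $X$ and inside $Y$.

Properly colour the edges of $J-W$ which meet terminals. At most $n^{5/6+o(1)}$ edges of $R$ are now coloured. The uncoloured edges inside $X$ or $Y$ all belong to $J$, there are $(1-o(1))n^{0.9}$ of them in each part, and they may receive any of the $h$ colours. Since $R$ is regular, it has equally many edges inside $X$ and inside $Y$. So we can use some of these edges to cancel the imbalance of each colour, and give all the others one common colour.

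Every vertex has at most two neighbours in $V(J)$. Hence Lemma~\ref{lem:grow}, with $P=J-W$, extends the colouring to a closed set of size $O(n^{0.9})$ containing $W\cup V(J)$. Rename this set $W$. Then $R-W=H-W$ and the colouring is balanced.

\medskip\noindent\textbf{Step 3: merging and splitting.}
We prove the following statement by induction on the number of labels; the case in which all capacities equal 1 finishes the proof. Suppose that all capacities are powers of 2, that $W$ is closed, $|W|\le n^{0.9+o(1)}$ and $R-W=H-W$. Then every feasible balanced labelling of the edges of $R$ meeting $W$ extends feasibly to $R$.

This is trivial for one label. Otherwise, since $h$ is a power of 2, there are two labels $a,b$ of the same capacity $q$. Define the \emph{excess} of a vertex to be its unused capacity for $a$ minus its unused capacity for $b$. This is $\pm1$ at terminals joined to $W$ by an edge labelled $a$ or $b$, and zero elsewhere. The \emph{sources} are the vertices in $X$ of excess $1$ and those in $Y$ of excess $-1$. The other vertices of nonzero excess are \emph{sinks}. As the labelling is balanced, there are equally many sources and sinks.

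Apply Lemma~\ref{lem:split} with $F=H$ and $N$ empty. From one part remove $W$, the sources and the sinks, and call the result $V_1$. Let $A$ consist of $V_1$ and the sources, and let $B$ consist of $V_1$ and the sinks. Form $\Gamma$ from the edges of $H$ and the matching which joins the two copies of each vertex of $V_1$. Apply Lemma~\ref{lem:augment} to this matching. Following the resulting bijection $A\to B$ from each source, we obtain vertex-disjoint directed paths in $H-W$ from the sources to the sinks. Their interior vertices lie in $V_1$ and their total length is $O(|W|\log n)$. Label a path edge $a$ if it is directed from $X$ to $Y$, and $b$ otherwise. The labelling is still feasible, and every excess is now zero.

Merge $a$ and $b$ into one label of capacity $2q$, and let $P$ be the set of path edges. Condition (b) of Lemma~\ref{lem:grow} holds, because the paths meet the other part of the partition only in terminals. So the merged labelling extends to a closed set of size $O(|W|\log n)$ containing $W$ and the paths. It remains balanced, since every newly labelled edge joins $X$ to $Y$. By induction it extends to all of $R$.

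Finally, restore the labels $a$ and $b$ on $P$ and on the edges meeting $W$. The other edges with the merged label form a subgraph of $H$, in which all degrees are even because every excess is zero. Decompose this subgraph into cycles, which have even length, and label each cycle alternately with $a$ and $b$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:few}}

Let $D$ be the set of mixed vertices, where $|D|\le n^{5/6}$. By (P1), at least $d|S|/3$ edges leave any set $S$ of size at most $n/2$. So if $S$ is a union of components of $G-D$ with $|S|\le n/2$, then $|S|\le3|D|$. It follows that one component of $G-D$ contains all but at most $4|D|$ vertices. All edges meeting this component have the same list $L_0$. Hence there is a closed set $U$ of size $O(n^{5/6})$ such that every edge not in $K=G[U]$ has list $L_0$.

Form a $d$-regular multigraph $K^*$ from two copies of $K$, by joining each vertex $v$ to its copy with $d-\deg_K(v)$ parallel edges. Order the edges in the same way at both copies. Let $w_K$ be the real tensor obtained by placing $\eps$ at each vertex of $K$ and summing over the indices on $E(K)$, leaving the other indices free. Then $Z(K^*)=|w_K|^2$.

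We claim that $w_K\ne0$. Use induction over the induced subgraphs of $K$, applying Lemma~\ref{lem:closed}(ii) with $W=\emptyset$. Adding an isolated vertex takes a tensor product with $\eps$. Adding a vertex of degree 1 applies the injective map $x\mapsto\eps(x,\cdot,\dots,\cdot)$ to one free index. Adding two adjacent vertices of degree 2 applies a linear map to two free indices. Up to sign, the nonzero coordinates of this map are the inner products with the matrices $A_{ij}A_{kl}$, where $A_{ij}=e_ie_j^T-e_je_i^T$. These products span all matrices, since $A_{ik}A_{kj}=e_ie_j^T$ for distinct $i,j,k$, and $A_{ij}^2=-e_ie_i^T-e_je_j^T$. So this map is also injective, proving the claim.

Give the first copy of $K$ the lists $L$, and give all other edges of $K^*$ the list $L_0$. By Lemma~\ref{lem:certificate}(i), $K^*$ has a colouring from these lists. Identify the joining edges at $v$ with the edges of $G$ from $v$ to $V\setminus U$. The second copy and the joining edges then colour the edges of $G$ meeting $U$ from $L_0$, and this colouring is proper by Lemma~\ref{lem:closed}(i). Extend it to $G$ by Theorem~\ref{thm:extend}, and then replace the colours on $K$ by those of the first copy. The result is an $L$-colouring of $G$. \qed

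\section{Configuration model}\label{s:config}

Take $n$ cells of $d$ ordered points each, and a uniformly random partition of the points into pairs. Shrinking each cell to a vertex gives a $d$-regular multigraph $G$. The probability that $G$ is simple is bounded away from zero, and conditional on this event $G$ is distributed as $\Gnd$. Let $X_j$ be the number of $j$-cycles in $G$. By~\cite{bollobas}, the $X_j$ converge jointly to independent Poisson variables with means $\lambda_j=(d-1)^j/(2j)$. We assume that $n$ is even until Section~\ref{ss:odd}.

\subsection{Small subgraph conditioning}

We use the method of Robinson and Wormald~\cite{RW} in the following form, where $(x)_k$ is the falling factorial.

\begin{theorem}[Janson {\cite[Theorem~1 and Lemma~1]{janson}}]\label{thm:SSC}
Let $\mu\ge0$ be a function of the pairing with $\E\mu>0$, and let $\delta_j\ge-1$ be constants. Suppose that
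\begin{itemize}
\item[\emph{(A1)}] $\E\big(\mu\prod_j(X_j)_{x_j}\big)/\E\mu\to\prod_j\big(\lambda_j(1+\delta_j)\big)^{x_j}$ for every finite sequence $(x_j)$ of nonnegative integers;
\item[\emph{(A2)}] $\E\mu^2/(\E\mu)^2\to\exp\big(\sum_j\lambda_j\delta_j^2\big)<\infty$.
\end{itemize}
Then $\mu/\E\mu$ converges in distribution, jointly with the $X_j$. Its limit is almost surely positive on the event that the limit of $X_j$ is zero for every $j$ with $\delta_j=-1$.
\end{theorem}

\subsection{Laplace integration}\label{ss:laplace}

Let $\cV=\R^d$ and let $r=2m$ be even. Regard $\eps^{\otimes r}$ as a symmetric $d$-linear form on $\cV^{\otimes r}$, and define
\[
T(g)=\eps^{\otimes r}(g,\dots,g)=\sum_{\sigma_1,\dots,\sigma_r\in S_d}\ \prod_{i=1}^r\operatorname{sgn}(\sigma_i)\prod_{j=1}^dg_{\sigma_1(j),\dots,\sigma_r(j)}.
\]
This is $d!$ times Cayley's first hyperdeterminant. We identify $\cV\otimes\cV$ with the $d\times d$ matrices, so that $T(g)=d!\det g$ when $r=2$. Put $\kappa=d!\,d^{-d/2}$ and $\Phi=I/\sqrt d$. For a perfect matching $\pi$ of $[r]$, let
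\[
\cM_\pi=\Big\{\bigotimes_{ij\in\pi}U_{ij}/\sqrt d\ :\ U_{ij}\in\mathrm O(d)\Big\},
\]
where $U_{ij}$ occupies the factors $i$ and $j$. These are disjoint compact submanifolds of the unit sphere, and $|T|=\kappa^m$ on their union $\cM$. The next lemma is proved in Section~\ref{s:max}.

\begin{lemma}\label{lem:max}
Fix $r=2m$ and let $d$ be sufficiently large. Then $|T(g)|\le\kappa^m$ for every unit vector $g\in\cV^{\otimes r}$, with equality only if $g\in\cM$.
\end{lemma}

We also need the Hessian. Orthogonal maps of the factors preserve $T$ up to sign, and permutations of the factors preserve $T$. So it suffices to work at $g_0=\Phi^{\otimes m}$. Let $\cB$ be the symmetric operator on $\cV\otimes\cV$ with
\[
\ip y{\cB y}=\kappa^{-1}\eps^{\otimes2}(\Phi,\dots,\Phi,y,y)=\frac{(\tr y)^2-\tr(y^2)}{d-1}.
\]
It has eigenvalue 1 on $\Phi$, eigenvalue $1/(d-1)$ on the antisymmetric matrices, and eigenvalue $-1/(d-1)$ on the traceless symmetric matrices. The last two spaces have dimensions $D_-=\binom d2$ and $D_+=\binom{d+1}2-1$. For $y\perp g_0$,
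\begin{equation}\label{eq:taylor}
T(g_0+ty)/T(g_0)=1+\tbinom d2\ip y{\cB^{\otimes m}y}\,t^2+O(t^3).
\end{equation}
Hence the Hessian of $\log|T|$ on the sphere at $g_0$ is $-dH_m$, where $H_m=I-(d-1)\cB^{\otimes m}$ on $g_0^\perp$. The kernel of $H_m$ is spanned by the tensors obtained from $g_0$ by replacing one factor $\Phi$ with an antisymmetric matrix. This is exactly the tangent space of $\cM$. All other eigenvalues are positive, and we write $\det'H_m$ for their product.

Let $v_d$ be the volume of the submanifold $\mathrm O(d)/\sqrt d$, and define
\[
K_m=\Big(\frac{v_d}2\,\kappa^n\Big(\frac{dn}{2\pi}\Big)^{D_-/2}\Big)^m\,({\det}'H_m)^{-1/2}.
\]
From the eigenvalues of $\cB$ we find that $K_m=\Theta(K_1^m)$ and
\begin{equation}\label{eq:ratio}
\frac{K_2}{K_1^2}=\Big(1-\frac1{d-1}\Big)^{-(D_-^2+D_+^2)/2}\Big(1+\frac1{d-1}\Big)^{-D_-D_+}.
\end{equation}

Now fix $k$ cells and $b$ disjoint pairs of their points, and let $\mathcal E$ be the event that these pairs occur. Let $Z_1,\dots,Z_r$ be contractions with fixed tensors at these $k$ cells and $\eps$ at all others. At each of the $k$ cells, take the tensor product of its $r$ tensors, so that every point has an index in $[d]^r$. Contract along the $b$ pairs, and contract every other point of these cells with $g\in\cV^{\otimes r}$. This defines a homogeneous polynomial $p(g)$.

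\begin{lemma}\label{lem:laplace}
If $r\le8$ and $d$ is sufficiently large, then
\[
\E(Z_1\cdots Z_r\mid\mathcal E)=K_m\Big(\sum_\pi\int_{\cM_\pi}\frac p{T^k}+O(1/n)\Big),
\]
where each integral is an average over independent Haar distributed matrices $U_{ij}$.
\end{lemma}

\begin{proof}
The product $Z_1\cdots Z_r$ is a single contraction with index set $[d]^r$. Let $\gamma$ be a standard Gaussian vector in $\cV^{\otimes r}$. By Wick's formula, the sum of this contraction over all pairings of the remaining points equals $\E\big(p(\gamma)T(\gamma)^{n-k}\big)$. (This is a standard device in graph enumeration; see for example~\cite{BMW}.) Dividing by the number of pairings and passing to polar coordinates, we obtain
\begin{align*}
\E(Z_1\cdots Z_r\mid\mathcal E)&=\frac{\E\big(p(\gamma)T(\gamma)^{n-k}\big)}{(dn-2b-1)!!}\\
&=\frac{1+O(1/n)}2\Big(\frac{dn}{2\pi}\Big)^{(d^r-1)/2}\int_{|g|=1}p\,T^{n-k},
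\end{align*}
where the last integral is with respect to surface measure.

By Lemma~\ref{lem:max}, the complement of any fixed neighbourhood of $\cM$ contributes an exponentially small multiple of $K_m$. Near $\cM$ the integrand is $(p/T^k)|T|^n$, since $n$ is even. Apply Laplace's method in the $d^r-1-mD_-$ directions normal to $\cM_\pi$, in which the Hessian is nondegenerate. The tensor product map from $(\mathrm O(d)/\sqrt d)^m$ to $\cM_\pi$ is a local isometry with fibres of size $2^{m-1}$, so $\cM_\pi$ has volume $2(v_d/2)^m$. The stated formula follows.
\end{proof}

\section{Moments and short cycles}\label{s:moments}

Fix $a\in\mathcal A$. Put $Y_{vw}=(Z^a_{vw})^2\ge0$ for $v\neq w$, put $Y_{vv}=0$, and define
\[
\mu=n^{-2}\sum_{v,w}Y_{vw},\qquad \varphi(U)=\frac{d\,|z^TUz|^2-1}{d(d-1)},\qquad \zeta=\int_{\mathrm O(d)}\varphi(U)^2\,dU.
\]
Then $\zeta>0$, because $\varphi(I)\neq0$.

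\begin{lemma}\label{lem:moments}
Let $m\le4$ and let $\{v_1,w_1\},\dots,\{v_m,w_m\}$ be distinct pairs of cells, which may overlap. Then
\[
\E\prod_{i=1}^mY_{v_iw_i}=\big(\zeta^m+O(1/n)\big)K_m.
\]
If the pairs are not distinct, then the expectation is $O(K_m)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:laplace} with $b=0$. The second statement is immediate. On $\cM_\pi$, the ratio $p/T^k$ is a product over the fixed cells and over $ij\in\pi$. A cell with tensors $\tau$ in $Z_i$ and $\tau'$ in $Z_j$ contributes the factor
\begin{equation}\label{eq:factor}
\frac{\tau\cdot U^{\otimes d}\tau'}{d!\,\det U},
\end{equation}
where $U=U_{ij}$ and the dot product is bilinear. For matrices $X,X'$ and indices $s\neq t$, we have
\[
\frac{\eps\cdot X_s\eps}{d!}=\frac{\tr X}d,\qquad \frac{\eps\cdot X_sX'_t\eps}{d!}=\frac{\tr X\tr X'-\tr XX'}{d(d-1)}.
\]
Take $X=\Pi^T$ and $X'=U\Pi U^T$, so that $\tr XX'=|z^TUz|^2$. Since $\sum_s a_s=0$ and $\sum_sa_s^2=1$, the factor (\ref{eq:factor}) equals $1$, $0$ or $\varphi(U)$, according as neither, one or both of $\tau,\tau'$ equal $\eps_a$. So only one matching $\pi$ contributes, namely that which matches the two copies of each $Z^a_{v_iw_i}$. Its contribution is $\zeta^m$.
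\end{proof}

\begin{lemma}\label{lem:lower}
Conditional on $G$ being simple, a.a.s.\ $\mu\ge K_1/\log n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:moments}, $\E\mu\sim\zeta K_1$ and $\E\mu^2\sim\zeta^2K_2$. We apply Theorem~\ref{thm:SSC} with
\[
\delta_j=\tr(\cB^j)-1=\frac{D_-+(-1)^jD_+}{(d-1)^j}.
\]
As $D_+-D_-=d-1$, we have $\delta_1=-1$ and $\delta_j>-1$ for $j\ge2$.

For (A1), sum over $v$, $w$ and sequences of distinct cycles, with $x_j$ cycles of length $j$. Let $\mathcal E$ be the event that these cycles occur. First suppose that the cycles are vertex-disjoint and avoid $v$ and $w$. Take a cell on a cycle, contract its other $d-2$ points with $g=U/\sqrt d$, and divide by $T(g)$. The result is a conjugate of $\cB$ by an orthogonal map which depends only on $U$. Hence a $j$-cycle contributes the factor $\tr(\cB^j)$ to $p/T^k$, and Lemma~\ref{lem:laplace} gives
\[
\E(Y_{vw}\mid\mathcal E)=\Big(\zeta\prod_j(1+\delta_j)^{x_j}+O(1/n)\Big)K_1.
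\]
For given $v,w$, the expected number of such sequences tends to $\prod_j\lambda_j^{x_j}$. The expected number of other sequences is $O(1/n)$, and for these Lemma~\ref{lem:laplace} gives $\E(Y_{vw}\mid\mathcal E)=O(K_1)$. The estimates are uniform, as there are finitely many configurations up to relabelling the cells. This proves (A1).

Next,
\[
\sum_{j\ge1}\lambda_j\delta_j^2=\sum_{j\ge1}\frac{D_-^2+D_+^2+2(-1)^jD_-D_+}{2j\,(d-1)^j}=\log\frac{K_2}{K_1^2}
\]
by (\ref{eq:ratio}), so (A2) holds. A simple graph has $X_1=0$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:many}}

Let $M$ be the symmetric matrix $(Y_{vw}/n)$ and let $\mathbf 1$ be the unit vector with equal positive entries. Then $\mathbf 1^TM\mathbf 1=\mu$, so $\tr M^4\ge\mu^4$. Both $\tr M^4$ and $\mu^4$ are averages of products of four variables $Y_{vw}$. In all but an $O(1/n)$ fraction of these products, the four pairs are distinct and each consists of two different cells. By Lemma~\ref{lem:moments},
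\[
\E(\tr M^4-\mu^4)=O(K_1^4/n).
\]
Markov's inequality and Lemma~\ref{lem:lower} show that in $\Gnd$, a.a.s.\ $\mu>0$ and
\[
\tr M^4\le(1+n^{-4/5})\mu^4.
\]
Then the largest eigenvalue of $M$ is $(1+O(n^{-4/5}))\mu$, and all others have modulus at most $n^{-1/5}\mu$. Since $\mathbf 1^TM\mathbf 1=\mu$, there is a leading unit eigenvector within $O(n^{-2/5})$ of $\mathbf 1$. Therefore
\[
\|M-\mu\mathbf 1\mathbf 1^T\|=O(n^{-1/5})\mu.
\]
Suppose that $Y_{vw}=0$ for all $v,w$ in a set $S$. Evaluating the last bound on the normalised indicator vector of $S$ gives $|S|=O(n^{4/5})$.

This holds a.a.s.\ for all of the finitely many $a\in\mathcal A$. By Lemma~\ref{lem:certificate}(ii), every $d$-list assignment $L$ with no $L$-colouring then has $O(n^{4/5})$ mixed vertices, which is less than $n^{5/6}$ for large $n$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:odd}

For even $n$, the result follows from Theorems~\ref{thm:few} and~\ref{thm:many}. Now let $n$ be odd, so that $d$ is even. There is no perfect matching, so $\chi'_\ell\ge\chi'\ge d+1$. For the upper bound we embed $\Gnd$ in a $(d+1)$-regular graph of even order.

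Consider the configuration model of degree $d+1$ on $n+1$ cells. Let $\mathbb P$ be its law conditioned on the points of one cell $w$ being paired to specified points in $d+1$ other cells. The number of remaining cells is $t=n-d-1$, which is even. Let $\mathcal F$ be the event that the graph is simple and has list chromatic index greater than $d+1$. By symmetry and the even case, $\mathbb P(\mathcal F)=o(1)$.

Let $Y$ count the perfect matchings of the $t$ remaining cells under $\mathbb P$. Let $Y'$ count the perfect matchings in the configuration model of degree $d+1$ on $t$ cells. It is known that $\E Y'^2=O((\E Y')^2)$; see~\cite{BM,janson}. Direct counting gives
\[
\frac{\E Y}{\E Y'}=\frac{(dn-1)!!\,(dt+t-1)!!}{(dn+t-1)!!\,(dt-1)!!}=\Theta(1).
\]
Both $Y^2$ and $Y'^2$ are contractions with index set $\{0,1\}^2$, where an index records membership of the two matchings. So Wick's formula gives a real homogeneous polynomial $F$ of degree $d+1$ such that
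\[
\E Y^2=\frac{\E\big(F(\gamma)^t\,\gamma_{00}^{\,d(d+1)}\big)}{(dn+t-1)!!},\qquad \E Y'^2=\frac{\E F(\gamma)^t}{(dt+t-1)!!},
\]
where $\gamma$ is a standard Gaussian vector in $\R^4$. Here $F^t\ge0$. Bounding $|\gamma_{00}|$ by $|\gamma|$ and using polar coordinates, we obtain $\E Y^2=O(\E Y'^2)=O((\E Y)^2)$.

Let $\mathbb Q$ have density $Y/\E Y$ with respect to $\mathbb P$. By the Cauchy--Schwarz inequality, $\mathbb Q(\mathcal F)=o(1)$. To sample from $\mathbb Q$, choose a random point in each of the $t$ cells, match these points at random, and independently pair the remaining $dn$ points at random. This last pairing is the configuration model of degree $d$ on the $n$ cells other than $w$. Given any simple outcome of it, the whole graph is simple with probability bounded away from zero, since a random perfect matching avoids a given graph of maximum degree $d$ with probability at least $e^{-d/2}-o(1)$. Hence
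\[
\Pr\big(\chi'_\ell(\Gnd)>d+1\big)=O(\mathbb Q(\mathcal F))=o(1),
\]
as required. \qed

\section{Global maxima}\label{s:max}

It remains to prove Lemma~\ref{lem:max}. In this section $r=2m$ is fixed, asymptotic notation refers to $d\to\infty$, and implicit constants depend only on $r$.

Give $\Lambda^k\cV$ the inner product in which the usual basis is orthonormal. For $g\in\cV^{\otimes r}$ and $u\in(\Lambda^k\cV)^{\otimes r}$, let $g\wedge u$ be the product taken in each factor separately. Then
\[
g^{\wedge d}=T(g)\,(e_1\wedge\dots\wedge e_d)^{\otimes r}.
\]
Put $\omega_k=(k+1)(d-k)/d$, so that $\omega_k=\omega_{d-1-k}$ and $\prod_{k=0}^{d-1}\omega_k=\kappa^2$. We will show that $|g\wedge u|^2\le\omega_k^m$ for unit vectors, except possibly for boundedly many small $k$. A stability argument then removes the loss from these exceptional values.

Bounds on $|g\wedge u|$ are closely related to a conjecture of Yang~\cite{yang} on fermionic density matrices. The case $r=2$ is essentially due to Yang, and Reuvers~\cite{reuvers} proved the conjecture to leading order. We need an exact bound and its cases of near equality, since $T$ is raised to the power $n$.

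\subsection{One exterior product}

Given a unit vector $u\in(\Lambda^k\cV)^{\otimes r}$ and $i\ne j$, define a positive semidefinite operator $Q_{ij}$ on $\cV\otimes\cV$ by $\ip x{Q_{ij}x}=|x\wedge_{ij}u|^2$, where $x$ is multiplied into the factors $i$ and $j$ only. Then $\tr Q_{ij}=(d-k)^2$. We also let $Q_{ij}$ act on the factors $i,j$ of $\cV^{\otimes r}$.

The next proof compares an operator with its partial transpose, as in the linear programming bounds of~\cite{CSW}.

\begin{lemma}\label{lem:wedge}
There are constants $K,C$, depending only on $r$, such that the following holds for $K\le k\le d/2$. If $g$ and $u$ are unit vectors, possibly complex, then $|g\wedge u|^2=(1-\eta)\,\omega_k^m$ with $\eta\ge0$, and
\begin{equation}\label{eq:pairs}
\sum_{i<j}\ip g{Q_{ij}g}\ge m\omega_k+\Big(\binom r2-m\Big)\Big(1-\frac kd\Big)^2-C\eta d.
\end{equation}
Moreover, $\|Q_{ij}\|\le\omega_k$.
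\end{lemma}

\begin{proof}
Let $c_a$ be exterior multiplication by $e_a$, and put $\ell=d-k+1$. On $\cV\otimes\Lambda^k\cV$ define
\[
P=\frac1{k+1}\sum_{a,b}e_ae_b^T\otimes c_a^*c_b,\qquad P'=\frac1\ell\sum_{a,b}e_ae_b^T\otimes c_ac_b^*.
\]
These are real orthogonal projections, because $\sum_ac_ac_a^*=k+1$ on $\Lambda^{k+1}\cV$ and $\sum_ac_a^*c_a=\ell$ on $\Lambda^{k-1}\cV$. The rank of $P$ is $\binom d{k+1}$.

Regard $g\otimes u$ as a unit vector in $(\cV\otimes\Lambda^k\cV)^{\otimes r}$. Let $N$ be a random variable with the spectral distribution of $P_1+\dots+P_r$ in this vector. Define $N'$ in the same way from $P'$ and $\bar g\otimes u$. Put
\[
\beta_j=(k+1)^j\,\E\binom Nj,\qquad \beta'_j=\ell^j\,\E\binom{N'}j.
\]
Then $\beta_r=|g\wedge u|^2$, and $\beta_2$ is the left hand side of (\ref{eq:pairs}). Since $c_a^*c_b+c_bc_a^*=\delta_{ab}$, transposing $\ell P'$ in the factor $\cV$ gives $I-(k+1)P$. Hence
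\begin{equation}\label{eq:cross}
\beta_j=\sum_{i=0}^j(-1)^i\binom{r-i}{j-i}\beta'_i.
\end{equation}
Also, by inclusion-exclusion,
\begin{equation}\label{eq:IE}
(k+1)^j\Pr(N=j)=\sum_{i=j}^r(-1)^{i-j}\binom ij\frac{\beta_i}{(k+1)^{i-j}},
\end{equation}
and similarly for $N'$, with $\ell$ and $\beta_i'$ in place of $k+1$ and $\beta_i$.

Let $\xi=\big(\frac1{k+1}+\frac1\ell\big)^{-1}\in[K/2,d]$ and $\theta=\xi/(k+1)\in[0,1]$. Rescale by setting $x_j=\beta_j/\xi^{\lfloor j/2\rfloor}$ and $x'_j=\beta'_j/\xi^{\lfloor j/2\rfloor}$, so that $x_0=x_0'=1$. For $1\le t\le m$, put
\[
s_t=\frac{(k+1)^{2t-1}}{\xi^{t-1}}\Pr(N=2t-1)\ge0,\qquad s'_t=\frac{\ell^{2t-1}}{\xi^{t-1}}\Pr(N'=2t-1)\ge0.
\]
Take (\ref{eq:cross}) for $1\le j\le r$, and both versions of (\ref{eq:IE}) for odd $j$. These are $2r$ linear equations in the unknowns $x_1,\dots,x_r,x_1',\dots,x_r'$, with coefficients which do not depend on $g$ or $u$. The coefficients differ by $O(1/\xi)$ from those of the system
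\begin{align*}
x_{2t}&=x'_{2t},& x_{2t-1}+x'_{2t-1}&=(r-2t+2)\,x'_{2t-2},\\
x_{2t-1}-2t\theta\,x_{2t}&=s_t,& x'_{2t-1}-2t(1-\theta)\,x'_{2t}&=s'_t,
\end{align*}
where $1\le t\le m$. This simpler system gives
\[
x_{2t}=\frac{m-t+1}t\,x_{2t-2}-\frac{s_t+s'_t}{2t},
\]
and then determines the other unknowns. So it is invertible, with an inverse which is bounded uniformly in $\theta$. In its solution for $x_r$, each $s_t$ and $s'_t$ has a negative coefficient which depends only on $r$ and $t$.

If $K$ is large, it follows that the exact system is invertible too. Writing $x^0$ for its solution when all $s_t$ and $s_t'$ vanish, and $s=\sum_t(s_t+s'_t)$, we have
\begin{equation}\label{eq:perturb}
x_r\le x_r^0-cs,\qquad x_2=x_2^0+O(s)
\end{equation}
for some constant $c>0$.

We identify $x^0$ from an example. For $r=2$, take $g=\Phi$ and $u=\Phi^{\wedge k}/|\Phi^{\wedge k}|$. Then $g\otimes u$ is the normalised identity matrix of $\cV\otimes\Lambda^k\cV$. So $P_1$ and $P_2$ agree on this vector, as do $P_1'$ and $P_2'$. Thus $N$ and $N'$ are always even, and
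\[
\beta_2=(k+1)^2\binom d{k+1}\Big/\Big(d\binom dk\Big)=\omega_k.
\]
For general $r$, take the $m$th tensor power of this example. It has $s=0$ and $\beta_r=\omega_k^m$, and its value of $\beta_2$ is the right hand side of (\ref{eq:pairs}) with $\eta=0$. Since $\omega_k=\Theta(\xi)$, the first part of (\ref{eq:perturb}) gives $\eta\ge0$ and $s=O(\eta)$. The second part then gives (\ref{eq:pairs}).

The last statement follows from the case $r=2$, after expanding $u$ in an orthonormal basis of the factors other than $i$ and $j$.
\end{proof}

\subsection{Stability}

From now on $u$ is real. We first show that the operators $Q_{ij}$ have few large eigenvalues. The proof uses the well-known fact that normalised pair operators almost commute (see~\cite{reuvers}).

\begin{lemma}\label{lem:modes}
Fix $i\in[r]$ and a positive integer $p$. Uniformly in $k$ and $u$, the sum of the $p$ largest eigenvalues of $\bigoplus_{j\ne i}Q_{ij}$ is at most $(1+o(1))d/4$.
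\end{lemma}

\begin{proof}
Regard $u$ as an element of the complexified exterior algebra of $\cV_1\oplus\dots\oplus\cV_r$, where each $\cV_j$ is a copy of $\cV$. For a complex matrix $x\in\cV_i\otimes\bigoplus_{j\neq i}\cV_j$, let $B_x$ be multiplication by the corresponding 2-form. If $x\in\cV_i\otimes\cV_j$ then $|B_xu|^2=\ip x{Q_{ij}x}$.

Let $\|x\|_1$ be the sum of the singular values of $x$. The singular value decomposition gives
\begin{equation}\label{eq:nuclear}
\|B_x+B_x^*\|\le\|x\|_1\le\sqrt d\,|x|.
\end{equation}
The operators $B_x$ commute with each other. Also, $B_x^*B_y-B_yB_x^*$ equals $\ip xy$ minus two operators of the form $\sum_{a,b}A_{ab}c_ac_b^*$, with $A=yx^*$ and $A=y^T\bar x$. Each of these has norm at most $\|A\|_1\le|x||y|$.

Let $x_1,\dots,x_p$ be orthonormal eigenvectors for the $p$ largest eigenvalues, and put $b_l=2B_{x_l}/\sqrt d$. Along any sequence with $d\to\infty$, the $b_l$ and their adjoints are bounded and their commutators tend to zero. So they generate a commutative $C^*$-subalgebra of the bounded sequences of operators modulo null sequences. By (\ref{eq:nuclear}), each character $\chi$ of this subalgebra satisfies $\operatorname{Re}\sum_lt_l\chi(b_l)\le|t|$ for all $t\in\mathbb C^p$. Hence $\sum_l|\chi(b_l)|^2\le1$, and so $\limsup\|\sum_lb_l^*b_l\|\le1$. Evaluating at $u$ proves the lemma.
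\end{proof}

For a real unit vector $g$, let $\rho_i$ and $\rho_{ij}$ be the partial traces of $gg^T$ onto the factor $i$ and onto the factors $i,j$, respectively.

\begin{lemma}\label{lem:stable}
In Lemma~\ref{lem:wedge}, suppose that $g$ and $u$ are real, $k\sim d/2$, $\eta=o(1)$, and $\rho_i=I/d$ for all $i$. Then $\dist(g,\cM)^2=O(\eta)+o(1/d)$.
\end{lemma}

\begin{proof}
Fix a real orthonormal eigenbasis of each $Q_{ij}$, and call its elements \emph{modes} at $i$ and at $j$. For such a mode $x$, write its eigenvalue as $q_xd/4$, and put $w_x=\ip x{\rho_{ij}x}$.

As a matrix from the factor $i$ to the other factors, $g$ has operator norm $1/\sqrt d$. Maximising over unit vectors $y$ in the factors other than $i,j$, we obtain
\[
\sqrt{w_x}=\max_y\ip{x\otimes y}g\le\|x\|_1/\sqrt d=\ip x{U_x/\sqrt d}
\]
for some $U_x\in\mathrm O(d)$. Therefore
\begin{equation}\label{eq:polar}
|x-U_x/\sqrt d|^2\le2(1-w_x).
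\end{equation}

Let $S_i$ be the sum of $q_xw_x$ over the modes at $i$. The weights $w_x$ of these modes sum to $r-1$. By Lemma~\ref{lem:modes}, for fixed $p$ the $p$ largest values $q_x$ sum to at most $1+o(1)$, and all others are at most $(1+o(1))/p$. Letting $p$ grow slowly, we see that every nonempty set $\mathcal X$ of modes at $i$ satisfies
\begin{equation}\label{eq:maxw}
\sum_{x\in\mathcal X}q_xw_x\le\max_{x\in\mathcal X}w_x+o(1).
\end{equation}
In particular $S_i\le1+o(1)$. Since $\omega_k\sim d/4$, inequality (\ref{eq:pairs}) gives $\sum_iS_i\ge r-o(1)$. So each $S_i$ tends to 1, and some mode $x(i)$ at $i$ has weight $1-o(1)$.

Suppose that $x(i)$ belongs to $Q_{ij}$. By (\ref{eq:polar}), $g$ is within $o(1)$ of a unit vector of the form $(U/\sqrt d)\otimes y$, with $U\in\mathrm O(d)$ in the factors $i,j$. For such a vector, the partial traces onto $i,l$ and onto $j,l$ have norm at most $1/d$ whenever $l\notin\{i,j\}$. Hence all other modes at $i$ or $j$ have weight $o(1)$, uniformly. Thus $x(j)=x(i)$, and these pairs $ij$ form a perfect matching $\pi$. Applying (\ref{eq:maxw}) to the other modes at $i$ gives $q_{x(i)}\ge1-o(1)$. By Lemma~\ref{lem:modes} with $p=2$, all other modes have $q_x=o(1)$.

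Put $\Delta=\sum_{ij\in\pi}(1-w_{x(i)})$. Then $g$ is within $O(\sqrt\Delta)$ of $\pm\bigotimes_{ij\in\pi}x(i)$. By (\ref{eq:polar}), we can write $g=g_0+y$ with $g_0\in\cM_\pi$ and $|y|^2=O(\Delta)$. For $ij\in\pi$, the bound $\|Q_{ij}\|\le\omega_k$ gives
\[
\ip g{Q_{ij}g}\le\omega_k-\big(\tfrac14-o(1)\big)\,d\,(1-w_{x(i)}).
\]
For $ij\notin\pi$, we have $\|Q_{ij}\|=o(d)$ and $\ip{g_0}{Q_{ij}g_0}=d^{-2}\tr Q_{ij}=(1-k/d)^2$. By the Cauchy--Schwarz inequality,
\[
\ip g{Q_{ij}g}\le(1-k/d)^2+o(\sqrt d)\,|y|+o(d)\,|y|^2\le(1-k/d)^2+o(1)+o(d)\Delta.
\]
Summing these bounds and comparing with (\ref{eq:pairs}), we obtain $(\frac14-o(1))d\Delta\le C\eta d+o(1)$. This proves the lemma.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:max}}

For a complex unit vector $g$, put $u_k=g^{\wedge k}$ and
\[
\nu(g)=|u_K|^2\Big/\prod_{k<K}\omega_k^m,
\]
with $K$ as in Lemma~\ref{lem:wedge}. We always have $|g\wedge u|^2\le(k+1)^r|g|^2|u|^2$, and $\omega_k\ge1$ for $k<K$. So $\nu$ is bounded and Lipschitz on the unit sphere, uniformly in $d$. It equals 1 on $\cM$.

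The pairing $\Lambda^k\cV\times\Lambda^{d-k}\cV\to\Lambda^d\cV$ is given by a signed permutation matrix. Hence
\begin{equation}\label{eq:halves}
|T(g)|\le|u_{\lfloor d/2\rfloor}|\,|u_{\lceil d/2\rceil}|\le\nu(g)\,\kappa^m=O(\kappa^m),
\end{equation}
where the second inequality uses Lemma~\ref{lem:wedge} and $\omega_k=\omega_{d-1-k}$.

Now let $g$ maximise $|T|$ on the real unit sphere, so that $|T(g)|\ge\kappa^m$. Applying a matrix of determinant 1 to the $i$th factor preserves $T$, and therefore cannot decrease $|g|$. It follows that $\tr(X\rho_i)=0$ for every traceless $X$, and so $\rho_i=I/d$.

By the first inequality in (\ref{eq:halves}), there is $k_0\in\{\lfloor d/2\rfloor,\lceil d/2\rceil\}$ with $|u_{k_0}|^2\ge\prod_{k<k_0}\omega_k^m$. For $K\le k<k_0$, write $|u_{k+1}|^2=(1-\eta_k)\,\omega_k^m\,|u_k|^2$. Then $\eta_k\ge0$ and
\[
\sum_{K\le k<k_0}\eta_k\le\log\nu(g)=O(1).
\]
One of the last $\lceil\sqrt d\rceil$ terms is $o(1)$, so $\dist(g,\cM)=o(1)$ by Lemma~\ref{lem:stable}. Consequently $\log\nu(g)=o(1)$. Put $\epsilon=(\log\nu(g)+1/d)^{1/2}=o(1)$. One of the last $\lceil\epsilon d\rceil$ terms is at most $\epsilon/d$, and a second application of Lemma~\ref{lem:stable} gives
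\[
\dist(g,\cM)=o(d^{-1/2}).
\]

Suppose that $g\notin\cM$, and let $g_0$ be a nearest point of $\cM$. By symmetry we may take $g_0=\Phi^{\otimes m}$. Then $g=(g_0+ty)/\sqrt{1+t^2}$, where $0<t=o(d^{-1/2})$ and $y$ is a real unit vector orthogonal to $g_0$ and to the tangent space of $\cM$. By (\ref{eq:taylor}),
\[
f(w):=\frac{T(g_0+wy)}{T(g_0)}=1+\sum_{j\ge2}f_jw^j,\qquad f_2=\binom d2\ip y{\cB^{\otimes m}y}\le\frac{\binom d2}{(d-1)^2}\le1.
\]
For complex $w$, (\ref{eq:halves}) gives $f(w)=O\big((1+|w|^2)^{d/2}\big)$. Cauchy's estimate on the circle $|w|=d^{-1/2}$ shows that $f_j=O(d^{j/2})$, uniformly in $j$. Therefore, for large $d$,
\[
0<f(t)\le1+t^2+O(d^{3/2}t^3)=1+o(d)\,t^2<(1+t^2)^{d/2}.
\]
This says that $|T(g)|<\kappa^m$, a contradiction. Hence every maximiser lies in $\cM$. \qed

\end{document}
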